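\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\s{\mathfrak{s}}
\def\minus{\smallsetminus}
\def\cs{\mathbin{\#}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\im}{im}

\title[Satellite Operators and Correction Terms]{Genus-One Satellite Operators and Heegaard Floer Correction Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Heegaard Floer correction terms to study satellite knots for which the meridian of the solid torus bounds a genus-one surface in the complement of the pattern. We show that tying such a pattern into a knot $K$ has the same effect on the full knot Floer complex, up to acyclic summands, as giving it $-2\tau(K)$ full twists. This extends Levine's formula for $\tau(D_{J,s}(K,t))$ and answers a question of Lewark and Zibrowius. The statement fails in genus two, but we give two-sided bounds of the same form for $\tau$ of an arbitrary satellite.
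\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two knots in $S^3$ are smoothly \emph{concordant} when they cobound a smooth annulus in $S^3\times[0,1]$. Satellite operations respect this relation. Those of winding number zero are difficult to study, because the Alexander polynomial and the signatures of the satellite do not depend on the companion. The invariant $\tau$ of Ozsv\'ath and Szab\'o \cite{OSzGenus} does see the companion. For the $t$-twisted positive Whitehead double, Hedden \cite{Hedden} proved that
\begin{equation}\label{eq:hedden}
\tau(Wh_+(K,t))=\begin{cases}1&t<2\tau(K)\\0&t\ge2\tau(K).\end{cases}
\end{equation}
Levine \cite{Levine} considered the knot $D_{J,s}(K,t)$ that bounds the plumbing of an $s$-framed annulus along $J$ and a $t$-framed annulus along $K$. By a computer-assisted calculation in bordered Floer homology, he showed that
\begin{equation}\label{eq:levine}
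\tau(D_{J,s}(K,t))=\begin{cases}
1&s<2\tau(J)\text{ and }t<2\tau(K)\\
-1&s>2\tau(J)\text{ and }t>2\tau(K)\\
0&\text{otherwise.}\end{cases}
\end{equation}

Given a \emph{pattern}, that is, a knot $P\subset S^1\times D^2$, let $P(K,t)$ denote the $t$-twisted satellite with companion $K$. Write $P(K)=P(K,0)$, and let $O$ be the unknot. Both formulas above are then instances of the identity
\begin{equation}\label{eq:LZ}
\tau(P(K,t))=\tau\bigl(P(O,t-2\tau(K))\bigr).
\end{equation}
Lewark and Zibrowius \cite{LZ} proved the analogous identity for the Rasmussen invariant over $\F_2$, with a new concordance homomorphism in place of $2\tau$, for all patterns of wrapping number two and winding number zero. Citing \eqref{eq:levine} as evidence, they asked whether \eqref{eq:LZ} holds for all such patterns.

Formulas for $\tau$ are by now known for several other families, including cables \cite{HomTau}, one-bridge braids \cite{ChenHanselman}, certain L-space patterns \cite{CZZ}, and braided patterns \cite{Eldridge}. Closer to \eqref{eq:levine}, Cheng, Hedden, and Sarkar \cite{CHS} determined when $\tau$ of a Murasugi sum along minimal Seifert surfaces equals the genus. There is also a refinement of \eqref{eq:levine} to the full knot Floer complex. Call $K_1$ and $K_2$ \emph{stably equivalent} if there is a filtered chain homotopy equivalence
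\[
\CFK^\infty(K_1)\oplus A_1\simeq\CFK^\infty(K_2)\oplus A_2
\]
with $A_1$ and $A_2$ acyclic \cite{HomSurvey}. Such knots have the same invariants $\tau$, $\epsilon$, $\Upsilon$, and $V_i$. Sato \cite{Sato} showed that the stable equivalence class of a genus-one knot, such as $D_{J,s}(K,t)$, is determined by its $\tau$ invariant. For an arbitrary pattern, Kim and Park \cite{KimPark} showed that the stable equivalence class of $P(K)$ is determined by that of $K$.

We say that a pattern $P$ has \emph{axial genus at most $g$} if the meridian $\{\mathrm{pt}\}\times\partial D^2$ bounds an embedded, oriented surface of genus at most $g$ in $(S^1\times D^2)\minus P$. This forces the winding number to be zero, but it does not restrict the genus of the knots $P(K,t)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P$ be a pattern of axial genus at most one. For every knot $K$ and every $t\in\Z$, the knots $P(K,t)$ and $P(O,t-2\tau(K))$ are stably equivalent.
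\end{theorem}

If a meridional disk meets $P$ in two points of opposite sign, then tubing it along an arc of $P$ gives a genus-one surface disjoint from $P$. Thus the question of Lewark and Zibrowius has a positive answer:

\begin{corollary}\label{cor:LZ}
Equation \eqref{eq:LZ} holds for every pattern of wrapping number two and winding number zero. The two knots in \eqref{eq:LZ} also have the same invariants $\epsilon$, $\Upsilon$, and $V_i$.
\end{corollary}

We deduce Theorem \ref{thm:main} from a statement about $3$-manifolds. Let $\gamma$ be a nulhomologous knot in an oriented $3$-manifold $Y$, with meridian $\mu$ and Seifert longitude $\lambda$. Let $X_K$ be the exterior of $K\subset S^3$, with meridian $\mu_K$ and Seifert longitude $\lambda_K$. The \emph{$t$-twisted infection} $Y(\gamma;K,t)$ is obtained by gluing $X_K$ to the exterior of $\gamma$ so that
\begin{equation}\label{eq:gluing}
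\lambda=\mu_K,\qquad \mu=\lambda_K+t\mu_K.
\end{equation}
For $t=0$ this is the splice of $\gamma$ and $K$, and for $K=O$ it is the surgery $Y_{-1/t}(\gamma)$. If $S^1\times D^2\subset S^3$ is the exterior of an unknot $\gamma$, then $S^3(\gamma;K,t)=S^3$, and the image of a pattern $P$ is $P(K,t)$.

\begin{theorem}\label{thm:splice}
Let $\gamma$ be a knot of Seifert genus at most one in an integer homology sphere $Y$. For every knot $K\subset S^3$ and every $t\in\Z$,
\[
d\bigl(Y(\gamma;K,t)\bigr)=d\bigl(Y(\gamma;O,t-2\tau(K))\bigr).
\]
\end{theorem}

When $\gamma$ is a trefoil in $S^3$, these manifolds are $\pm1$ surgeries on Whitehead doubles, whose correction terms were found by Tange \cite{Tange}; see also \cite[Section 8]{GLM}. Karakurt, Lidman, and Tweedy \cite{KLT} studied the correction terms of more general splices.

The proof separates the roles of $\gamma$ and $K$. After recalling some background in Section \ref{sec:background}, we consider in Section \ref{sec:bing} the $0$-surgery $Z(K,t)$ on the $t$-twisted Bing double of $K$. Using \eqref{eq:hedden}, we show that when $t=2\tau(K)$, its bottom correction term, in either orientation, is at most that of $\#^2S^1\times S^2$. In Section \ref{sec:infection}, we use a Seifert surface for $\gamma$ to build a cobordism with vanishing intersection form from $Y\sqcup Z(K,t)$ to $Y(\gamma;K,t)$, and both theorems follow. The argument uses neither \eqref{eq:levine} nor bordered Floer homology.

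In Section \ref{sec:other}, we turn to arbitrary patterns. Levine's paper ends by asking whether the dependence on $\tau(K)$ and $\epsilon(K)$ seen for doubles and cables persists for more general satellites. We show that Theorem \ref{thm:main} fails in axial genus two, even for $\tau$, but that the following is always true.

\begin{theorem}\label{thm:bounds}
Let $P$ be any pattern, let $w$ be its winding number, and set
\[
h_P(m)=\tau(P(O,-2m))+w^2m.
\]
For every knot $K$:
\begin{enumerate}
\item $\tau(P(K))$ lies between $h_P(\tau(K))$ and $h_P(\tau(K)-\epsilon(K))$, inclusive.
\item If $w=0$, the number of integers $t$ for which \eqref{eq:LZ} fails is at most the wrapping number of $P$.
\end{enumerate}
\end{theorem}

The case $\epsilon(K)=0$ is due to Hom \cite{HomTau}. Roberts \cite{Roberts} earlier used four-dimensional methods to bound $\tau$ of a general satellite in terms of $\tau(P(O))$ and $\tau(K)$. Our proof combines the relative adjunction inequality of Hedden and Raoux \cite{HR} with a calculation of Hayden, Mark, and Piccirillo \cite{HMP}.

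Finally, Theorem \ref{thm:main} extends the closed formula \eqref{eq:levine} to every genus. Plumb $2g$ unknotted, untwisted annuli in a row, and tie the $i$th annulus into a knot $K_i$ with framing $t_i$. Denote the boundary of this surface by $D(K_1,t_1;\dots;K_{2g},t_{2g})$.

\begin{corollary}\label{cor:chain}
Let $n_i=t_i-2\tau(K_i)$, and let $\sigma$ be the signature of the tridiagonal matrix
\[
\begin{pmatrix}2n_1&1&&\\1&2n_2&\ddots&\\&\ddots&\ddots&1\\&&1&2n_{2g}\end{pmatrix}.
\]
Then $\tau(D(K_1,t_1;\dots;K_{2g},t_{2g}))=-\sigma/2$. Moreover, this knot is stably equivalent to a connected sum of $|\sigma|/2$ trefoils, right-handed if $\sigma<0$ and left-handed if $\sigma>0$.
\end{corollary}

For $g=1$, the matrix is definite exactly when $n_1n_2>0$, and we recover \eqref{eq:levine}.

\section{Background on correction terms}\label{sec:background}

All manifolds are smooth and oriented. Floer homology has coefficients in $\F=\F_2$. Some of the results quoted below were stated over $\Z$, and their proofs apply equally over $\F$. We write $\bar K$ for the mirror of $K$ and $-K$ for its concordance inverse.

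\subsection{The bottom correction term}

Let $Y$ be a closed, connected $3$-manifold with $H_1(Y)\cong\Z^b$, where $b\le2$, and let $\s_0$ be its unique torsion spin$^c$ structure. By \cite[Theorem 10.1]{OSzProperties},
\[
\HF^\infty(Y,\s_0)\cong\Lambda^*H^1(Y)\otimes\F[U,U^{-1}],
\]
with $H_1(Y)$ acting by contraction. Let $\HF^+(Y)$ denote the sum of $\HF^+(Y,\s)$ over all spin$^c$ structures. The non-torsion structures contribute a finite-dimensional summand, on which $U$ is nilpotent \cite{OSzProperties}. Hence $\HF^+(Y)$ is the sum of $2^b$ \emph{towers} $\F[U,U^{-1}]/U\F[U]$ and a finite-dimensional module.

Let $\pi\colon\HF^\infty\to\HF^+$ be the natural map. The \emph{bottom correction term} $d_b(Y)$ is the least grading of a homogeneous element $\xi\in\HF^\infty(Y,\s_0)$ that is annihilated by $H_1(Y)$ and has $\pi(\xi)\ne0$. For a homology sphere, $d_b(Y)=d(Y)=-d(-Y)$.

\begin{theorem}[{\cite[Theorem 9.15]{OSzAbsolute}, \cite{LRS}}]\label{thm:db}
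For manifolds as above:
\begin{enumerate}
\item $d_b$ is additive under connected sum.
\item If $Y$ bounds a compact spin $4$-manifold $X$ with $b_1(X)=0$ and vanishing intersection form, then $d_b(Y)\ge-b_1(Y)/2$.
\end{enumerate}
\end{theorem}

Part (2) is the case $c_1(\s)=0$, $b_2^-(X)=0$ of the inequality $c_1(\s)^2+b_2^-(X)\le4d_b(Y)+2b_1(Y)$ for negative semidefinite $X$.

We also use the standard properties of the maps $F^\infty_{W,\s}$ and $F^+_{W,\s}$ induced by a spin$^c$ cobordism \cite{OSzTriangles}. They commute with $U$ and $\pi$. They intertwine the actions of two classes in $H_1$ of the two ends that are homologous in $W$. If $\s$ is torsion on both ends, they shift the grading by $(c_1(\s)^2-2\chi(W)-3\sigma(W))/4$.

\subsection{Stable equivalence}

For a knot $K\subset S^3$, the concordance invariant $V_0(K)\ge0$ satisfies
\begin{equation}\label{eq:V0}
d(S^3_{1}(K))=-2V_0(K),\qquad d(S^3_{-1}(K))=2V_0(\bar K)
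\end{equation}
by \cite[Proposition 1.6]{NiWu}. If $C=\CFK^\infty(K)$, then $V_0(K)=0$ exactly when the generator of $H_*(C\{i\le0\})\cong\F[U]$ is represented by a cycle in $C\{i\le0,\,j\le0\}$.

\begin{theorem}[{Hom \cite[Proposition 3.11 and the proof of Theorem 1]{HomSurvey}}]\label{thm:hom}
If $V_0(K_1\cs-K_2)=V_0(K_2\cs-K_1)=0$, then $K_1$ and $K_2$ are stably equivalent.
\end{theorem}

The next lemma is part of Sato's theorem \cite{Sato}. We include the short proof.

\begin{lemma}\label{lemma:sato}
If $K$ has genus at most one and $\tau(K)\le0$, then $V_0(K)=0$.
\end{lemma}

\begin{proof}
Take a reduced model for $C$. Its generators satisfy $|j-i|\le1$. Since $\tau(K)\le0$, some cycle $x\in C\{i=0,\,j\le0\}$ generates $H_*(C\{i=0\})$. Let $y$ be a cycle generating $H_*(C\{i\le0\})$. Its image in $C\{i=0\}$ is homologous to $x$, and after adding a boundary to $y$ we may assume that it equals $x$. The remaining terms of $y$ have $i\le-1$ and hence $j\le0$. Thus $y\in C\{i\le0,\,j\le0\}$.
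\end{proof}

\section{Computation for surgery on a Bing double}\label{sec:bing}

\subsection{A surgery inequality}

For knots in $S^3$, the following lemma is contained in \cite[Proposition 4.12]{OSzAbsolute}. We adapt that argument to $S^1\times S^2$.

\begin{lemma}\label{lemma:zero}
Let $Y$ be $S^3$ or $S^1\times S^2$, and let $Y_n$ denote $n$-surgery on a nulhomologous knot in $Y$. Then $d_b(Y_0)\le d_b(Y_{-1})-\frac12$.
\end{lemma}

\begin{proof}
Let $b=b_1(Y)$, so that $H_1(Y_{-1})\cong\Z^b$ and $H_1(Y_0)\cong\Z^{b+1}$. Consider the surgery exact triangle \cite{OSzProperties}
\[
\cdots\to\HF^+(Y)\xrightarrow{f_1}\HF^+(Y_{-1})\xrightarrow{f_2}\HF^+(Y_0)\xrightarrow{f_3}\HF^+(Y)\to\cdots.
\]
Here $f_2=\sum_\s F^+_{W,\s}$, where $W$ is the $2$-handle cobordism from $Y_{-1}$ to $Y_0$.

We first show that $f_2$ is injective. For a subquotient $H$ of one of these modules, let $r(H)$ be the number of towers in $H$. This is the rank of the finitely generated $\F[[U]]$-module $\operatorname{Hom}_\F(H,\F)$, so it is additive in short exact sequences. Exactness gives
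\[
2r(\im f_1)=r(\HF^+(Y))+r(\HF^+(Y_{-1}))-r(\HF^+(Y_0))=2^b+2^b-2^{b+1}=0.
\]
Thus $\im f_1$ is finite-dimensional, and $U$ is nilpotent on it. On the other hand, $U$ acts surjectively on $\HF^+(Y)$ for our two choices of $Y$, and hence on $\im f_1$. So $f_1=0$, and $f_2$ is injective.

Viewed from $Y_0$, the cobordism $W$ is a $2$-handle attachment that lowers $b_1$. The attaching circle therefore has infinite order in $H_1(Y_0)$, so $H_2(Y_0)\to H_2(W)$ is onto and the intersection form of $W$ vanishes.

Choose $\xi\in\HF^\infty(Y_{-1},\s_0)$ of grading $d_b(Y_{-1})$, annihilated by $H_1(Y_{-1})$, with $\pi(\xi)\ne0$. Since $f_2$ is injective, there is some $\s$ with $F^+_{W,\s}(\pi(\xi))\ne0$. This element is divisible by every power of $U$, so $\s$ is torsion on $Y_0$. Set $\xi'=F^\infty_{W,\s}(\xi)$. Then $\pi(\xi')\ne0$. Since $c_1(\s)^2=\sigma(W)=0$ and $\chi(W)=1$, the grading of $\xi'$ is $d_b(Y_{-1})-\frac12$. Finally, $H_1(Y_{-1})\to H_1(W)$ is onto, so every class in $H_1(Y_0)$ is homologous in $W$ to one in $H_1(Y_{-1})$ and therefore annihilates $\xi'$.
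\end{proof}

\subsection{The manifold $Z(K,t)$}

Let $B_1\cup B_2\cup B_3$ be the Borromean rings. After $0$-surgery on $B_2$ and $B_3$, the component $B_1$ is a nulhomologous knot in $\#^2S^1\times S^2$. Define
\[
Z(K,t)=(\#^2S^1\times S^2)(B_1;K,t).
\]
If the rings are drawn as ellipses in the three coordinate planes, each ring is preserved by the reflections in these planes. It follows that the orientation of $B_1$ is immaterial and that $-Z(K,t)=Z(\bar K,-t)$.

\begin{proposition}\label{prop:Z}
If $t=2\tau(K)$, then $d_b(Z(K,t))\le-1$ and $d_b(-Z(K,t))\le-1$.
\end{proposition}

\begin{proof}
Since $-t=2\tau(\bar K)$, it is enough to prove the first inequality.

Infection of $S^3$ along $B_1$ turns $B_2\cup B_3$ into the $t$-twisted Bing double $L_2\cup L_3$ of $K$. Each Borromean ring has a Seifert surface disjoint from the other two. Hence $L_2$ and $L_3$ have linking number zero, and surgery or infection on one ring preserves the Seifert framings of the others. Each of $B_2$ and $B_3$ bounds a disk disjoint from $B_1$, so $L_2$ and $L_3$ are unknotted. Let $M(p,q)$ be the result of $p$-surgery on $L_2$ and $q$-surgery on $L_3$. Then $Z(K,t)=M(0,0)$; in particular, $H_1(Z(K,t))\cong\Z^2$ for any $t$.

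Blowing down $B_3$ turns $B_1\cup B_2$ into a Whitehead link. Therefore $L_2$ becomes a $t$-twisted Whitehead double $D$ of $K$ in $M(\infty,-1)=S^3$. The sign of the clasp does not matter: by \eqref{eq:hedden}, both $\tau(Wh_+(K,t))$ and $\tau(Wh_-(K,t))=-\tau(Wh_+(\bar K,-t))$ vanish when $t=2\tau(K)$. Lemma \ref{lemma:sato} and \eqref{eq:V0} now give
\[
d(M(-1,-1))=2V_0(\bar D)=0.
\]
Apply Lemma \ref{lemma:zero} first to $L_3\subset M(0,\infty)=S^1\times S^2$ and then to $D\subset S^3$. We obtain
\[
d_b(M(0,0))\le d_b(M(0,-1))-\tfrac12\le d(M(-1,-1))-1=-1.\qedhere
\]
\end{proof}

\section{Evaluation of the correction term of an infection}\label{sec:infection}

\subsection{Construction of the cobordism}

We delete a neighborhood of a surface from $Y\times[0,1]$ and use the correction terms of the new boundary component. Levine, Ruberman, and Strle \cite{LRS} used this strategy for closed nonorientable surfaces. Here the surface has boundary, and we infect along its collar.

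\begin{proposition}\label{prop:X}
Let $\gamma$ be a knot of Seifert genus at most one in an integer homology sphere $Y$. For any $K$ and $t$, there is a compact spin $4$-manifold $X$ with $H_1(X)=0$, vanishing intersection form, and
\[
\partial X=Y(\gamma;K,t)\cs-Y\cs-Z(K,t).
\]
\end{proposition}

\begin{proof}
Take a Seifert surface for $\gamma$ of genus exactly one, stabilizing if necessary. Push its interior into $Y\times[0,1]$ to get a properly embedded surface $F$ with $\partial F=\gamma\times\{1\}$. It has a tubular neighborhood $F\times D^2$ that induces the Seifert framing on $\gamma$. Write $F=T\cup A$, where $A\cong S^1\times[0,1]$ is a collar of $\partial F$ and $T$ is a once-punctured torus. Let
\[
W_0=(Y\times[0,1])\minus\operatorname{int}(T\times D^2).
\]
After smoothing corners, $W_0$ is a cobordism from $Y\sqcup\partial(T\times D^2)$ to $Y$, and $A$ is a properly embedded annulus from $\partial T\times\{0\}$ to $\gamma$.

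The standard handle diagram of $T^2\times D^2$ is the Borromean rings with two dotted components and one $0$-framed component \cite[Section 6.1]{GS}. In that diagram the $0$- and $1$-handles form $T\times D^2$, and the $2$-handle is attached along $\partial T\times\{0\}$ with the product framing. Thus
\[
(\partial(T\times D^2),\,\partial T\times\{0\})\cong(\#^2S^1\times S^2,\,B_1),
\]
and the product framing is the Seifert framing of $B_1$.

Let $D'\subset D^2$ be a smaller concentric disk. Remove $A\times D'=(S^1\times D')\times[0,1]$ from $W_0$ and glue in $X_K\times[0,1]$, using \eqref{eq:gluing} at each level with $\lambda=S^1\times\{\mathrm{pt}\}$ and $\mu=\{\mathrm{pt}\}\times\partial D'$. The result is a connected $4$-manifold $W$ with
\[
\partial W=Y(\gamma;K,t)\sqcup-Y\sqcup-Z(K,t).
\]
Delete neighborhoods of two disjoint arcs joining the first boundary component to the other two. This gives a manifold $X$ with the stated boundary.

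To compute $H_1$, write $W=E\cup(X_K\times[0,1])$, where $E$ is the exterior of $F$ in $Y\times[0,1]$. Since $Y$ is a homology sphere, $H_1(E)\cong H_2(Y\times[0,1],E)\cong\Z$ is generated by $\mu$. The curve $\lambda$ is nulhomologous in the exterior of $\gamma$, and so in $E$. By the Mayer--Vietoris sequence, $H_1(W)$ is generated by $\mu$ and $\mu_K$, and \eqref{eq:gluing} gives $\mu_K=0$ and $\mu=t\mu_K=0$. Hence $H_1(X)=H_1(W)=0$. Since $\partial X$ is connected, $H_3(X)\cong H^1(X,\partial X)=0$ as well.

Next, $\chi(W_0)=-\chi(T)=1$. The pieces exchanged in forming $W$ have Euler characteristic zero, and deleting an arc raises the Euler characteristic by one. Thus $\chi(X)=3$ and $b_2(X)=2$. The map $H_2(\partial X)\to H_2(X)$ is injective, because $H_3(X,\partial X)\cong H^1(X)=0$. As $b_2(\partial X)=2$, it is an isomorphism over $\Q$, so the intersection form of $X$ vanishes. Finally, a $4$-manifold with $H_1=0$ and even intersection form is spin.
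\end{proof}

\subsection{Computation of $d(Y(\gamma;K,t))$}

\begin{proof}[Proof of Theorem \ref{thm:splice}]
Suppose first that $t=2\tau(K)$. Write $Z=Z(K,t)$ and $\delta=d(Y(\gamma;K,t))-d(Y)$. Theorem \ref{thm:db} applies to the manifold $X$ of Proposition \ref{prop:X} with either orientation, and it gives
\[
\delta+d_b(-Z)\ge-1\qquad\text{and}\qquad-\delta+d_b(Z)\ge-1.
\]
By Proposition \ref{prop:Z}, $\delta\ge0$ and $-\delta\ge0$. Therefore
\begin{equation}\label{eq:critical}
d\bigl(Y(\gamma;K,2\tau(K))\bigr)=d(Y).
\end{equation}

For general $t$, let $n=t-2\tau(K)$, and let $Y'=Y(\gamma;O,n)=Y_{-1/n}(\gamma)$. This is a homology sphere. The core $\gamma'\subset Y'$ of the surgery has the same exterior as $\gamma$, so it has Seifert genus at most one. Its Seifert longitude is $\lambda$, and its meridian is $\mu'=\mu-n\lambda$. The gluing \eqref{eq:gluing} identifies $\mu'$ with $\lambda_K+2\tau(K)\mu_K$, so
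\[
Y(\gamma;K,t)=Y'(\gamma';K,2\tau(K)).
\]
Now apply \eqref{eq:critical} to $(Y',\gamma')$.
\end{proof}

\subsection{The stable equivalence class of $P(K,t)$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard $S^1\times D^2$ as the exterior of an unknot $\gamma\subset S^3$. By hypothesis, $\gamma$ has a Seifert surface $F$ of genus at most one that is disjoint from $P$. Let $J$ be any knot, and let $P'$ be obtained by tying $J$ into $P$ inside a small ball disjoint from $F$. Then $P'(K,t)=P(K,t)\cs J$ for all $K$ and $t$.

Let $Y$ be the result of $+1$ surgery on $P'\subset S^3$. The surface $F$ survives in $Y$, so $\gamma\subset Y$ has genus at most one and the same Seifert longitude as before. Since $P'$ has linking number zero with $\gamma$, it has a Seifert surface disjoint from $\gamma$, and so infection along $\gamma$ preserves its Seifert framing. Hence
\[
Y(\gamma;K,t)=S^3_1(P(K,t)\cs J)
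\]
for all $K$ and $t$. With $n=t-2\tau(K)$, Theorem \ref{thm:splice} and \eqref{eq:V0} give
\[
V_0(P(K,t)\cs J)=V_0(P(O,n)\cs J).
\]
The right side vanishes for $J=-P(O,n)$ and the left side vanishes for $J=-P(K,t)$, since $V_0$ is zero on slice knots. These two choices verify the hypothesis of Theorem \ref{thm:hom}.
\end{proof}

We may also infect along several curves at once.

\begin{corollary}\label{cor:multi}
Let $R$ be a knot, and let $\gamma_1,\dots,\gamma_k$ be an unlink disjoint from $R$. Suppose that each $\gamma_i$ has a Seifert surface of genus at most one that misses $R$ and the other $\gamma_j$. Then the knot obtained from $R$ by $t_i$-twisted infection by $K_i$ along each $\gamma_i$ is stably equivalent to the knot obtained by $(t_i-2\tau(K_i))$-twisted infection by $O$ along each $\gamma_i$.
\end{corollary}

\begin{proof}
After any infections along the other curves, $\gamma_i$ is still an unknot in $S^3$, and its Seifert surface still misses the image of $R$. We may therefore use Theorem \ref{thm:main} to replace the companions one at a time.
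\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chain}]
Let $R$ be the boundary of the plumbing of unknotted, untwisted annuli. Let $\gamma_i$ be a small circle around the $i$th annulus, away from the plumbing squares. These circles bound disjoint disks, each meeting $R$ in two points of opposite sign. We tube the $i$th disk along $R$, using a tube thin enough to miss the other circles. Corollary \ref{cor:multi} then shows that our knot is stably equivalent to $D(O,n_1;\dots;O,n_{2g})$.

The latter is a two-bridge knot or the unknot, and the matrix in the statement is its symmetrized Seifert matrix. It is alternating, so $\tau=-\sigma/2$ \cite[Theorem 1.4]{OSzGenus}. By work of Petkova \cite{Petkova}, the complex of an alternating knot is the sum of an acyclic complex and a staircase determined by $\tau$. Connected sums of trefoils are alternating, so the last assertion follows.
\end{proof}

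\section{Other results regarding $P(K,t)$}\label{sec:other}

We now allow $P$ to be any pattern, with winding number $w$. Recall that the Ozsv\'ath--Szab\'o invariant $\nu(K)$ equals $\tau(K)$ or $\tau(K)+1$. Hom's invariant $\epsilon(K)$ is $-1$ if $\nu(K)=\tau(K)+1$, is $1$ if $\nu(\bar K)=\tau(\bar K)+1$, and is $0$ otherwise. If $\epsilon(K)=0$, then $\tau(K)=0$ and $\tau(P(K))=\tau(P(O))$ for every $P$ \cite{HomTau}.

Let $W_t(K)$ be the $2$-handle cobordism from $S^3$ to $S^3_t(K)$, and let $S$ generate its second homology. We need two known results. The first comes from the mapping cone formula for integer surgeries.

\begin{theorem}[{Hayden--Mark--Piccirillo \cite[Proposition 4.2]{HMP}}]\label{thm:HMP}
If $|\langle c_1(\s),S\rangle|+t<2\nu(K)$, then $(W_t(K),\s)$ induces a nonzero map on $\widehat{\HF}$.
\end{theorem}

For the second, a nulhomologous knot $L\subset Y$, with a choice of Seifert surface, determines a filtration on the complex computing $\widehat{\HF}(Y)$. Let $\tau_\alpha(L)$ be the least filtration level of a cycle representing a nonzero class $\alpha$. If $L$ and its Seifert surface lie in a ball, the K\"unneth formula shows that $\tau_\alpha(L)$ is the usual invariant $\tau(L)$.

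\begin{theorem}[{Hedden--Raoux \cite[Theorem 1]{HR}}]\label{thm:HR}
Let $(W,\s)$ be a cobordism from $Y_1$ to $Y_2$ whose map on $\widehat{\HF}$ takes $\alpha$ to $\beta\ne0$. If $\Sigma\subset W$ is an oriented cobordism between nulhomologous knots $L_1\subset Y_1$ and $L_2\subset Y_2$, then
\[
\langle c_1(\s),[\Sigma]\rangle+[\Sigma]^2+2\bigl(\tau_\beta(L_2)-\tau_\alpha(L_1)\bigr)\le2g(\Sigma),
\]
where $[\Sigma]$ is the class of $\Sigma$ capped off with the chosen Seifert surfaces.
\end{theorem}

\begin{lemma}\label{lemma:annulus}
For any $t$, there is an annulus $\Sigma\subset W_t(K)$, with $[\Sigma]=\pm wS$, from $P(K)\subset S^3$ to a copy of $P(O,-t)$ contained in a ball in $S^3_t(K)$.
\end{lemma}

\begin{proof}
Let $N$ be the tubular neighborhood of $K$ containing $P(K)$. Attach the $t$-framed $2$-handle along a $t$-framed parallel of $K$ lying outside $N$, and take $\Sigma=P(K)\times[0,1]$. After the surgery, the longitude $\lambda_K+t\mu_K$ of $N$ bounds a disk outside $N$ that meets the belt circle of the handle once. The union of $N$ and a neighborhood of this disk is a ball in which $N$ is unknotted. There $\lambda_K$ is the $(-t)$-framed longitude of $N$, so the satellite is $P(O,-t)$. A Seifert surface for it inside the ball meets the belt circle $\pm w$ times algebraically. The capped-off annulus therefore has intersection number $\pm w$ with the cocore.
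\end{proof}

\begin{proposition}\label{prop:bounds}
If $m<\nu(K)$, then $\tau(P(K))\ge h_P(m)$. If $m>-\nu(\bar K)$, then $\tau(P(K))\le h_P(m)$.
\end{proposition}

\begin{proof}
The cobordism $W_{2m}(K)$ is spin, so it has a spin$^c$ structure with $c_1=0$. If $m<\nu(K)$, the corresponding map is nonzero by Theorem \ref{thm:HMP}. Applying Theorem \ref{thm:HR} to the annulus of Lemma \ref{lemma:annulus} gives
\[
2mw^2+2\bigl(\tau(P(O,-2m))-\tau(P(K))\bigr)\le0,
\]
which is the first claim. The mirror pattern $\bar P$ satisfies $h_{\bar P}(-m)=-h_P(m)$, so the second claim is the first one for $\bar P$, $\bar K$, and $-m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
If $\epsilon(K)=1$, then $\nu(K)\ge\tau(K)$ and $-\nu(\bar K)=\tau(K)-1$, so Proposition \ref{prop:bounds} gives
\[
h_P(\tau(K)-1)\le\tau(P(K))\le h_P(\tau(K)).
\]
If $\epsilon(K)=-1$, then $\nu(K)=\tau(K)+1$ and $-\nu(\bar K)\le\tau(K)$, so
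\[
h_P(\tau(K))\le\tau(P(K))\le h_P(\tau(K)+1).
\]
Together with Hom's result for $\epsilon(K)=0$, this proves (1).

For (2), let the wrapping number be $2k$, and set $\phi(n)=\tau(P(O,n))$. Apply Lemma \ref{lemma:annulus}, with $K=O$ and $t=-1$, to the $n$-twisted pattern. This gives a nulhomologous annulus from $P(O,n)$ to $P(O,n+1)$ in the negative definite cobordism $W_{-1}(O)$, so $\phi$ is non-increasing by \cite[Theorem 1.1]{OSzGenus}.

Take a meridional disk meeting $P$ in $2k$ points, and join the positive points to the negative ones by $k$ disjoint arcs in the disk. Oriented band moves along these arcs turn $P$ into a link contained in a ball, which is unaffected by twisting. Any two of the knots $P(O,n)$ are therefore related by $2k$ band moves, so their $\tau$ invariants differ by at most $k$. Thus $\phi$ jumps at most $k$ times.

By (1) for the $t$-twisted pattern, $\tau(P(K,t))$ lies between $\phi(n)$ and $\phi(n+2\epsilon(K))$, where $n=t-2\tau(K)$. These two numbers differ for at most $2k$ values of $n$.
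\end{proof}

Proposition \ref{prop:bounds} also shows that no satellite operation can reverse a strict inequality between $\tau$ invariants.

\begin{corollary}
If $\tau(K)>\tau(K')$, then $\tau(P(K))\ge\tau(P(K'))$ for every pattern $P$.
\end{corollary}

\begin{proof}
Let $J=K\cs-K'$, so that $\nu(J)\ge\tau(J)>0$. Let $Q$ be the composite pattern with $Q(L)=P(K'\cs L)$ for all $L$. Then $Q(J)$ is concordant to $P(K)$, and Proposition \ref{prop:bounds} gives $\tau(Q(J))\ge h_Q(0)=\tau(P(K'))$.
\end{proof}

Next, we check that the genus bound in Theorem \ref{thm:main} cannot be raised.

\begin{proposition}
There are a pattern $P$ of axial genus at most two and a knot $K$ with $\tau(K)=0$ such that $\tau(P(K))=1$ and $\tau(P(O))=0$.
\end{proposition}

\begin{proof}
Write $C_{2,q}(L)$ for the $(2,q)$ cable of $L$, and let $P$ be the pattern with $P(L)=Wh_+(C_{2,1}(L),0)$. It has winding number zero and meets a meridional disk in four points, so adding two tubes shows that its axial genus is at most two. The knot $P(O)$ is trivial.

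If $\epsilon(L)=-1$, then $\tau(C_{2,q}(L))=2\tau(L)+(q+1)/2$ and $\epsilon(C_{2,q}(L))=-1$ \cite[Theorems 1 and 2]{HomTau}. Let $K$ be the $(2,3)$ cable of the left-handed trefoil. Then $\tau(K)=0$ and $\epsilon(K)=-1$, so $\tau(C_{2,1}(K))=1$. By \eqref{eq:hedden}, $\tau(P(K))=1$.
\end{proof}

This example also shows that both ends of the interval in Theorem \ref{thm:bounds} occur. We have $P(O,-2)=Wh_+(T_{2,-3},-8)$, so $h_P(0)=0$ and $h_P(1)=1$, and $\tau(P(K))$ equals the upper bound. The positive Whitehead pattern has the same two values of $h$, and $\tau(Wh_+(K,0))=0$ equals the lower bound.

Finally, Lewark and Zibrowius \cite{LZ} also asked whether a formula like \eqref{eq:LZ} holds for every integer-valued slice-torus invariant. Our argument depends on correction terms and does not settle that question. It would also be interesting to know whether their theorem for the Rasmussen invariant extends from wrapping number two to axial genus one.

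\end{document}
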